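\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Overdamped modes of the Fox--Li operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fox--Li operator, convolution with $e^{i\omega x^2}$ on an interval, is the basic model of a laser cavity with plane mirrors. We normalize it to be a contraction and prove that it has $\mathcal O(\omega^{2/3})$ eigenvalues outside a fixed disc, and that this order is attained for most $\omega$. For $c\sqrt\omega$ weakly damped modes we prove a Bohr--Sommerfeld rule. It decides the validity of the formula proposed by Vainshtein in 1963. The predicted frequencies are right, but the predicted losses are right only on average: the true coefficient is a non-constant almost periodic function of $\sqrt\omega$. The Bohr--Sommerfeld rule is an analogue of that of Hitrik--Zworski for overdamped quasinormal modes of black holes.
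\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The modes of an open resonator with two plane mirrors were identified by Fox and Li \cite{FL} as the eigenfunctions of
\begin{equation}\label{eq:FL}
F_\omega u(x):=\Big(\frac{\omega}{\pi i}\Big)^{\frac12}\int_{-1}^1e^{i\omega(x-y)^2}u(y)\,dy,\qquad F_\omega:L^2(-1,1)\to L^2(-1,1),
\end{equation}
where $\omega/\pi$ is the Fresnel number. This operator is a compression of a unitary one, so its eigenvalues lie in the closed unit disc. It has become a standard example of a non-normal operator; see \cite[\S 60]{TE} and \cite{BIN} for background and numerical pictures. Here we study its eigenvalues as $\omega\to\infty$.

Our starting point is a prediction of Vainshtein \cite{Va}. By a physical argument he placed the eigenvalues on a spiral:
\begin{equation}\label{eq:Va}
\lambda_n\approx\exp\Big(-\frac{2\pi^3 i\,n^2}{(\ell+\beta)^2}\Big),\qquad \ell:=\sqrt{32\pi\omega},\qquad \beta:=-2(1+i)\zeta(\tfrac12),
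\end{equation}
where $\zeta$ is the Riemann zeta function, $\Im\beta=2.9207\ldots$. The surveys \cite{BBIN}, \cite{BGI} present the rigorous description of the spectrum as an open problem.

Let $N(\omega,r)$ be the number of eigenvalues with $|\lambda|\geq r$, counted with algebraic multiplicity. About $4\omega/\pi$ singular values of $F_\omega$ are close to $1$ (see \cite{LW}, \cite{BBIN}), while \eqref{eq:Va}, taken for all $n$, would make $N(\omega,r)$ of order $\omega^{3/4}$. The correct exponent is smaller than both.

\begin{theo}\label{t:1}
For $0<r<1$ there is $C_r$ such that
\begin{equation}\label{eq:upper}
N(\omega,r)\leq C_r\,\omega^{\frac23},\qquad \omega\geq C_r .
\end{equation}
There is an absolute constant $C$ such that for all $\alpha>0$ and $0<r<1$,
\begin{equation}\label{eq:lower}
\limsup_{\Omega\to\infty}\frac1\Omega\,\big|\{\omega\in[\Omega,2\Omega]:N(\omega,r)\leq\alpha\,\omega^{\frac23}\}\big|\leq\frac{C\alpha^3}{\log(1/r)} .
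\end{equation}
\end{theo}

Thus the exponent in \eqref{eq:upper} is optimal. We do not prove that $N(\omega,r)\geq c\,\omega^{2/3}$ for every large $\omega$, and we do not obtain an asymptotic constant.

Near the unit circle the eigenvalues can be described individually, for all large $\omega$. To state the result we need the function
\begin{equation}\label{eq:W}
W(s):=\exp\Big(-\sum_{k=1}^\infty\frac1k\erfc\big(e^{-i\pi/4}s\sqrt{2\pi k}\,\big)\Big),\qquad 0\leq\arg s\leq\tfrac\pi2 .
\end{equation}

\begin{theo}\label{t:2}
There are $c_0,\gamma_0>0$ such that, for large $\omega$, the operator $F_\omega$ has distinct, algebraically simple eigenvalues
\begin{equation}\label{eq:BS}
\lambda_n=\exp\Big(-\frac{2\pi^3 i\,n^2}{(\ell+b_n)^2}\Big),\qquad |b_n|\leq6,\quad \Im b_n\geq1,\qquad 1\leq n\leq c_0\ell .
\end{equation}
Every eigenvalue with $|\lambda|\geq e^{-\gamma_0/\ell}$ is one of these. Moreover $b_n=\beta_n(\ell)+\mathcal O(n^2/\ell)$, where
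\begin{equation}\label{eq:beta}
\begin{gathered}
\beta_n(\ell):=\beta-2i\sum_{p=1}^\infty\sum_{j_1,\dots,j_p\geq1}\frac{(-1)^{np}\,q_{j_1}\cdots q_{j_p}}{\sqrt{j_1}\,(\sqrt{j_1}+\sqrt{j_2})\cdots(\sqrt{j_{p-1}}+\sqrt{j_p})\,\sqrt{j_p}},\\
q_j:=\frac{iW(\sqrt j)}{4\pi\sqrt j}\,e^{i\ell\sqrt j}.
\end{gathered}
\end{equation}
The series converges absolutely and $|\beta_n(\ell)-\beta|\leq1.73$.
\end{theo}

From \eqref{eq:BS} we get $-\log|\lambda_n|=4\pi^3n^2\ell^{-3}\Im b_n\,(1+\mathcal O(1/\ell))$. Since $1.19\leq\Im\beta_n\leq4.66<4\cdot1.19$, the eigenvalue $\lambda_1$ has the largest modulus when $\omega$ is large. The spectral radius of $F_\omega$ is therefore
\begin{equation}\label{eq:rad}
|\lambda_1|=1-\frac{\pi^{3/2}}{32\sqrt2}\,\frac{\Im\beta_1(\sqrt{32\pi\omega})}{\omega^{3/2}}+\mathcal O(\omega^{-2}).
\end{equation}

\noindent{\bf Remark.} Each $\beta_n$ is almost periodic in the sense of Bohr, with mean value $\beta$. The frequencies of the non-constant terms are positive, and the frequency $1$ occurs only in the term $(-1)^nW(1)e^{i\ell}/2\pi\neq0$. So $\Im\beta_n$ is not constant and has no limit at infinity. For fixed $n$, formula \eqref{eq:Va} gives the correct leading term of $\arg\lambda_n$ and the correct mean of $\ell^3(1-|\lambda_n|)$. As an asymptotic formula for $1-|\lambda_n|$ it is false.

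\medskip
The existence of eigenvalues was proved by Newman--Morgan \cite{NM} and Cochran \cite{Co}. Landau \cite{La} showed that each point of the unit circle is an approximate eigenvalue for large $\omega$, which for a non-normal operator does not locate the spectrum. B\"ottcher, Grudsky, Huybrechs and Iserles \cite{BGHI} found the leading term of the trace of each fixed power of $F_\omega$. We know of no earlier proof of asymptotics for an individual eigenvalue, or of the order of $N(\omega,r)$. The reflection coefficient $e^{i\Theta}$ used below, and the picture of waveguide modes converted into one another at an edge, are due to Vainshtein \cite{Va}. Formula \eqref{eq:Va} results from neglecting that conversion. For the role of $\zeta(\frac12)$ in the related Gaussian random walk see Chang--Peres \cite{CP}.

\medskip
\noindent{\bf Outline of the proof.} The argument has parallels with that of Hitrik--Zworski \cite{HZ}. They use complex scaling to turn the barrier top of a black hole potential into a non-degenerate well. They put the operator into a holomorphic normal form on a neighbourhood of that critical point whose size does not depend on the semiclassical parameter $h$. A Grushin problem then yields $c/h$ true eigenvalues, and with them the sharpness of an upper bound.

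The symbol of $F_\omega$ is $e^{-i\xi^2/4\omega}$. It has a non-degenerate critical point at $\xi=0$, which a rotation by $\pi/4$ turns into the maximum of a Gaussian. In \S\ref{s:cs} we carry estimates back from this self-adjoint problem by subharmonicity and obtain \eqref{eq:lower}. Subharmonicity was used in a similar spirit by Herman \cite{He} and, for resonances, by Christiansen \cite{Ch}.

The sharp edges of the mirrors exclude the analytic symbol calculus of \cite{HZ}. Its place is taken in \S\ref{s:WH} by a Wiener--Hopf factorization, made holomorphic in a fixed neighbourhood of the critical point by dividing out the quadratic factor. In \S\ref{s:gen} a Schur complement allows us to undo the scaling and gives an exact quantization condition, Theorem \ref{t:3}. With one distinguished channel it gives Theorem \ref{t:2}, where $1/\ell$ plays the role of $h$ (\S\ref{s:BS}). With $\mathcal O(\ell^2)$ channels it gives \eqref{eq:upper} (\S\ref{s:up}).

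\section{Complex scaling}\label{s:cs}

\subsection{The complexified operator}
For $\tau\in\mathbb C\setminus(-\infty,0]$ let
\[
T_\tau u(x):=(4\pi\tau)^{-\frac12}\int_0^1e^{-(x-y)^2/4\tau}u(y)\,dy,\qquad T_\tau:L^2(0,1)\to L^2(0,1).
\]
This is a holomorphic family of trace class operators. For $\Re\tau\geq0$ it is the compression of $e^{-\tau D^2}$, $D=-i\partial_x$, and it is positive for $\tau>0$. The operator $F_\omega$ is unitarily equivalent to $T_\tau$ with
\begin{equation}\label{eq:tau}
\tau=\frac{i}{16\omega}=\frac{2\pi i}{\ell^2}.
\end{equation}
Replacing $\ell>0$ by $e^{i\pi/4}\ell$ makes $\tau$ positive.

Let $z_k(\tau)$ be the eigenvalues of $T_\tau$ in order of decreasing modulus, completed by zeros if necessary, and put
\[
\Lambda_n(\tau):=\sum_{k=1}^n\log|z_k(\tau)|,\qquad u_n(\tau):=\Lambda_n(\tau)+\pi^2\Re\tau\sum_{k=1}^nk^2 .
\]
The function $\Lambda_n$ is the logarithm of the spectral radius of $\wedge^nT_\tau$. By Vesentini's theorem \cite{Ve}, the logarithm of the spectral radius of a holomorphic family of bounded operators is subharmonic. Hence $u_n$ is subharmonic.

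\begin{lemm}\label{l:sa}
Let $n\geq2$. Then $u_n(\tau)\geq0$ for $\tau>0$, and
\[
u_n(\tau)\leq C(|\tau|^2n^4+\log^2n),\qquad\Re\tau\geq0,\quad\tau\neq0 .
\]
\end{lemm}

\begin{proof}
Let $t>0$. Take a unit vector $v$ in the span of $\sin(\pi jx)$, $1\leq j\leq k$, and extend it by zero to an element of $H^1(\mathbb R)$. Jensen's inequality gives $\langle e^{-tD^2}v,v\rangle\geq e^{-t\|v'\|^2}\geq e^{-\pi^2tk^2}$. By the min-max principle $z_k(t)\geq e^{-\pi^2tk^2}$, which is the first claim.

For the second, compare $T_t$ with the compression to $(0,1)$ of the heat operator on a circle of length $1+d$. By Schur's test, the extra terms in the periodized kernel define an operator of norm at most $\erfc(d/2\sqrt t)\leq e^{-d^2/4t}$. Hence
\[
z_k(t)\leq e^{-\pi^2t(k-1)^2/(1+d)^2}+e^{-d^2/4t}.
\]
Choose $d^2=4t(\pi^2tn^2+\log n)$. For $k\leq n$ the second term is at most $1/n$ times the first, so $\log z_k(t)\leq 1/n-\pi^2t(k-1)^2(1-2d)$. Summing over $k$,
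\[
u_n(t)\leq1+\pi^2tn^2+\pi^2td\,n^3\leq C(t^2n^4+\log^2n).
\]

If $\Re\tau=t>0$, then $T_\tau=A^*UA$, where $A=e^{-tD^2/2}:L^2(0,1)\to L^2(\mathbb R)$ and $U$ is unitary. Therefore $\Lambda_n(\tau)\leq\log\|\wedge^nA\|^2=\Lambda_n(t)$, that is, $u_n(\tau)\leq u_n(t)$. If $\Re\tau=0$, then $u_n=\Lambda_n\leq0$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of \eqref{eq:lower}]
Let $\varpi$ be the harmonic measure of the half annulus
\[
\{\tau:\ \Re\tau>0,\ \ (64\Omega)^{-1}<|\tau|<(8\Omega)^{-1}\}
\]
at the point $\tau_0=(16\Omega)^{-1}$. The segment $\mathcal I=\{i/(16\omega):\Omega\leq\omega\leq2\Omega\}$ lies in the boundary, away from the corners. By scaling and Hopf's lemma, $d\varpi\geq c\,d\omega/\Omega$ on $\mathcal I$, with $c>0$ absolute. Lemma \ref{l:sa} gives
\[
0\leq u_n(\tau_0)\leq\int u_n\,d\varpi\leq C(n^4\Omega^{-2}+\log^2n)+\int_{\mathcal I}\Lambda_n\,d\varpi .
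\]
Since $\Lambda_n\leq0$ on $\mathcal I$, we obtain
\begin{equation}\label{eq:mean}
\frac1\Omega\int_\Omega^{2\Omega}\big|\Lambda_n(i/16\omega)\big|\,d\omega\leq C(n^4\Omega^{-2}+\log^2n).
\end{equation}
Take $n=2\lceil\alpha(2\Omega)^{2/3}\rceil$. If $\omega\in[\Omega,2\Omega]$ and $N(\omega,r)\leq\alpha\omega^{2/3}$, then at least $n/2$ of the first $n$ eigenvalues have modulus less than $r$. Hence $|\Lambda_n|\geq\frac12n\log(1/r)$. By \eqref{eq:mean}, the proportion of such $\omega$ is at most $C(n^3\Omega^{-2}+n^{-1}\log^2n)/\log(1/r)$. Letting $\Omega\to\infty$ gives \eqref{eq:lower}.
\end{proof}

\section{Wiener--Hopf factorization}\label{s:WH}

\subsection{Review of a determinant identity}
Let $f\in\mathscr S(\mathbb R)$ be even, $\phi=e^f$, and $\hat f(x)=(2\pi)^{-1}\int f(\xi)e^{-ix\xi}d\xi$. The function
\[
\phi_+(\xi):=\exp\int_0^\infty\hat f(x)e^{ix\xi}dx
\]
is holomorphic and bounded in $\Im\xi>0$, tends to $1$ at infinity, and satisfies $\phi(\xi)=\phi_+(\xi)\phi_+(-\xi)$ on $\mathbb R$. For $a>0$ let $H_a$ be the operator on $L^2(0,\infty)$ with kernel $\mathsf h(a+x+y)$, where
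\[
\mathsf h(x):=\frac1{2\pi}\int_{\mathbb R}\Big(\frac{\phi_+(\xi)}{\phi_+(-\xi)}-1\Big)e^{ix\xi}d\xi .
\]
We use the Geronimo--Case--Borodin--Okounkov identity in the continuous version proved by Basor--Chen \cite{BC}. For even symbols it reads
\begin{equation}\label{eq:BO}
\det{}_{L^2(0,a)}\big(1_{(0,a)}\phi(D)1_{(0,a)}\big)=\exp\Big(a\hat f(0)+\int_0^\infty x\hat f(x)^2dx\Big)\det(I-H_a^2).
\end{equation}

\subsection{The symbol near its critical point}
We write the spectral parameter as $\lambda=e^{-2\pi is^2}$, with $s$ in the star-shaped domain
\[
\Sigma:=\{s\in\mathbb C:|\Re s^2|<1\}.
\]
The \emph{channels} associated to $s$ are
\[
s_0:=s,\qquad s_j:=\sqrt{j+s^2}\ \ (j\geq1),\qquad s_j:=i\sqrt{-j-s^2}\ \ (j\leq-1),
\]
with principal square roots. Put $\kappa_j:=e^{-i\pi/4}s_j$. Then $\kappa_j^2=\kappa_0^2-ij$, and $\Re\kappa_j>0$ for $j\neq0$. With $\zeta(\cdot,\cdot)$ the Hurwitz zeta function, define
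\begin{equation}\label{eq:Theta}
\Theta(s):=-2\int_0^s\big(\zeta(\tfrac12,1-t^2)+i\zeta(\tfrac12,1+t^2)\big)dt\ \in\mathscr O(\Sigma).
\end{equation}
We have $\Theta'(0)=\beta$. Since $x\mapsto\zeta(\frac12,x)$ is decreasing on $(0,\infty)$,
\begin{equation}\label{eq:ImTheta}
\Im\Theta(s)\geq2.92\,s,\qquad0\leq s<1 .
\end{equation}
Hurwitz's formula \cite[25.13.2]{NIST}, continued analytically to $s\in\Sigma$ with $0<\arg s<\frac\pi2$, says that
\begin{equation}\label{eq:Li}
L(s):=\sum_{k\geq1}k^{-\frac12}e^{2\pi iks^2}=\frac{e^{i\pi/4}}{\sqrt2}\Big(\frac1s+\frac i2\Theta'(s)\Big).
\end{equation}

For $|\arg z|\leq\frac\pi4$ we have $\erfc z=\pi^{-1/2}e^{-z^2}\int_0^\infty e^{-t}(z^2+t)^{-1/2}dt$, and so $|\erfc z|\leq\pi^{-1/2}|z|^{-1}$. Hence the series in \eqref{eq:W} converges locally uniformly for $s\neq0$ in the closed quadrant, and
\begin{equation}\label{eq:Wb}
|\log W(s)|\leq\frac{\zeta(3/2)}{\pi\sqrt2\,|s|}\leq\frac{0.588}{|s|}.
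\end{equation}

Suppose for now that $\kappa_0>0$, that is, $s\in e^{i\pi/4}\mathbb R_+$. We consider
\begin{equation}\label{eq:phi}
\phi(\xi)=1-e^{2\pi is^2}e^{-2\pi\xi^2}=1-e^{-2\pi(\xi^2+\kappa_0^2)},\qquad f=\log\phi\in\mathscr S(\mathbb R).
\end{equation}
The zeros of $\phi$ in the upper half plane are the points $i\kappa_j$, $j\in\mathbb Z$. As $s\to0$, the zeros $\pm i\kappa_0$ meet at the critical point. Put $w_j(s):=\phi_+(i\kappa_j)^2$.

\begin{lemm}\label{l:w}
The functions $w_j$ extend holomorphically to $\Sigma$. They satisfy $w_j=1+\mathcal O(|j|^{-1/2})$ for $j\neq0$, locally uniformly in $\Sigma$, and
\[
w_0(s)=-8\pi is^2e^{i\Theta(s)},\qquad\quad w_j(s)=W(s_j)\quad(j\geq1,\ 0\leq s<1).
\]
\end{lemm}

\begin{proof}
For $\Re\kappa>0$ we have $\log\phi_+(i\kappa)=\mathcal P_\kappa f$, where
\[
\mathcal P_\kappa g:=\frac\kappa\pi\int_0^\infty\frac{g(t)}{t^2+\kappa^2}\,dt .
\]
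We use two classical integrals, valid for $b>0$:
\[
\mathcal P_\kappa\big(e^{-bt^2}\big)=\tfrac12e^{b\kappa^2}\erfc(\kappa\sqrt b),\qquad\mathcal P_\kappa\big(\log(t^2+b^2)\big)=\log(\kappa+b).
\]
Expanding the logarithm in $f$ and using the first of them gives $w_j=W(s_j)$ for all $j$ when $\kappa_0>0$.

To continue $w_j$ we divide out the quadratic factor and set
\[
g(t):=\log\Big(\frac{t^2+1}{t^2+\kappa_0^2}\,\big(1-e^{-2\pi(t^2+\kappa_0^2)}\big)\Big).
\]
For $s\in\Sigma$ we have $|\Im\kappa_0^2|<1$, so the argument of the logarithm does not vanish for real $t$. We take the branch that tends to $0$ as $t\to\infty$. Then $g$ is holomorphic in $s\in\Sigma$ and is $\mathcal O(\langle t\rangle^{-2})$, locally uniformly in $s$. The second integral gives
\begin{equation}\label{eq:wj}
w_j=\Big(\frac{\kappa_j+\kappa_0}{\kappa_j+1}\Big)^2\exp(2\mathcal P_{\kappa_j}g).
\end{equation}
For $j\neq0$ we have $|t^2+\kappa_j^2|\geq|j+\Re s^2|>0$. Hence \eqref{eq:wj} defines the extension and proves the estimate. The identity $w_j=W(s_j)$, $j\geq1$, persists for $0<\arg s<\frac\pi2$, and by continuity for $0\leq s<1$.

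For $j=0$ and $\kappa_0\to0+$ we have $2\mathcal P_{\kappa_0}g\to\log2\pi$. By \eqref{eq:wj}, $w_0/(8\pi\kappa_0^2)\to1$. Differentiating \eqref{eq:W} and using \eqref{eq:Li},
\[
\partial_s\log w_0=2\sqrt2\,e^{-i\pi/4}L(s)=2/s+i\Theta'(s).
\]
These two facts give the formula for $w_0$.
\end{proof}

\subsection{The reflection matrix}
Let $\mathcal X$ be the Hilbert space of sequences $(c_j)_{j\in\mathbb Z}$ with $\|c\|^2=\sum\langle j\rangle^{1/2}|c_j|^2<\infty$. Define
\begin{equation}\label{eq:R}
R_{jk}(s):=\frac{iw_j}{4\pi s_j(s_j+s_k)}.
\end{equation}
By Lemma \ref{l:w}, $R_{00}=e^{i\Theta}$ and $R_{0k}=2se^{i\Theta}/(s+s_k)$ for $k\neq0$.

\begin{lemm}\label{l:R}
$R(s)$ is a holomorphic family of bounded operators on $\mathcal X$, for $s\in\Sigma$. The matrix $(|R_{jk}|)$ is also bounded on $\mathcal X$, locally uniformly in $s$. The norm of the block $(R_{jk})_{j,k>J}$ is at most $\frac12+o(1)$ as $J\to\infty$, locally uniformly in $s$.
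\end{lemm}

\begin{proof}
For $(j,k)\neq(0,0)$ the sum $s_j+s_k$ does not vanish, since $s_j^2-s_k^2=j-k$ and $s_j\neq0$ for $j\neq0$. Also $s_j=\sqrt j+\mathcal O(|j|^{-1/2})$, where $\sqrt j=i\sqrt{|j|}$ for $j<0$. Hence, locally uniformly in $s$,
\[
\langle j\rangle^{\frac14}|R_{jk}|\langle k\rangle^{-\frac14}\leq\frac{C}{4\pi\langle j\rangle^{1/4}\langle k\rangle^{1/4}(\langle j\rangle^{1/2}+\langle k\rangle^{1/2})},
\]
and $C=1+o(1)$ for $j,k>J\to\infty$. For $j\geq1$,
\[
\sum_{k\geq1}\frac{k^{-1/2}}{4\pi(jk)^{1/4}(\sqrt j+\sqrt k)}\leq\frac{j^{-1/4}}{4\pi}\int_0^\infty\frac{x^{-3/4}\,dx}{\sqrt j+\sqrt x}=\tfrac12\,j^{-1/2}.
\]
Schur's test gives the bounds. The entries are holomorphic, and hence so is $R$.
\end{proof}

\section{A general quantization condition}\label{s:gen}

We now let $\ell$ be complex, $0\leq\arg\ell<\frac\pi2$, and put
\[
E:=\diag(e^{i\ell s_j/2}),\qquad M(s,\ell):=ERE,\qquad\mathcal D(s,\ell):=s\det\big(I-e^{2\pi is^2}T_{2\pi i/\ell^2}\big).
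\]
The operator $M$ is bounded on $\mathcal X$. It is of trace class if $\arg\ell>0$, since then the entries of $E$ are $\mathcal O(e^{-c\sqrt{|j|}})$. The function $\mathcal D$ is odd in $s$ and extends to an entire function of $(s,\ell)$. For $\ell=\sqrt{32\pi\omega}$, its zeros $s\neq0$ correspond to the eigenvalues $e^{-2\pi is^2}$ of $F_\omega$, and the order of a zero is the algebraic multiplicity.

For $\ell>0$ the operator $M$ is not compact, so we pass to a Schur complement. Let $\mathcal J\subset\mathbb Z$ be finite, let $\Pi$ be the projection onto sequences supported in $\mathcal J$, and put $\Pi':=I-\Pi$, $M':=\Pi'M\Pi'$. When $I\pm M'$ is invertible we define
\begin{equation}\label{eq:S}
S_\pm(s,\ell):=\det{}_{\Pi\mathcal X}\big(I\pm\Pi M\Pi-\Pi M\Pi'(I\pm M')^{-1}\Pi'M\Pi\big).
\end{equation}

\begin{theo}\label{t:3}
Let $\ell>0$ and let $U\Subset\Sigma$ be open and connected. Suppose that $\sup_{s\in U}\|M'(s,\ell)\|<1$ for some norm $(\sum\nu_j|c_j|^2)^{1/2}$ on $\mathcal X$ with $\nu_j\asymp\langle j\rangle^{1/2}$. If $S_+S_-$ does not vanish identically in $U$, then $S_+S_-$ and $\mathcal D(\cdot,\ell)$ have the same zeros in $U$, with the same multiplicities.
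\end{theo}

We first treat the scaled problem.

\begin{prop}\label{p:det}
There are $g_0,g_1\in\mathscr O(\Sigma)$ such that
\[
\mathcal D(s,\ell)=e^{g_0(s)+\ell g_1(s)}\det(I+M)\det(I-M),\qquad s\in\Sigma,\quad0<\arg\ell<\tfrac\pi2 .
\]
\end{prop}

\begin{proof}
For given $g_0,g_1$ both sides are holomorphic in $(s,\ell)$. We may therefore assume that $\kappa_0>0$ and $a:=e^{-i\pi/4}\ell>0$. After rescaling $(0,1)$ to $(0,a)$, $\mathcal D/s$ is the left hand side of \eqref{eq:BO} with $\phi$ as in \eqref{eq:phi}.

We have
\[
\hat f=-\sum_{k\geq1}k^{-1}e^{2\pi iks^2}G_k,\qquad G_k(x):=(8\pi^2k)^{-\frac12}e^{-x^2/8\pi k},
\]
and $\int_0^\infty xG_kG_m\,dx=\sqrt{km}/(2\pi(k+m))$. Therefore
\[
\partial_s\hat f(0)=-\sqrt2\,isL(s),\qquad\partial_s\int_0^\infty x\hat f^2dx=2isL(s)^2=-s\Big(\frac1s+\frac i2\Theta'(s)\Big)^2 .
\]
By \eqref{eq:Li}, the first function is holomorphic in $\Sigma$, and the second is $-1/s$ plus a holomorphic function. As $\Sigma$ is simply connected, the exponential factor in \eqref{eq:BO} has the form $s^{-1}e^{g_0+\ell g_1}$.

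Next we compute $\mathsf h(x)$ for $x>0$. We have $\phi_+(\xi)/\phi_+(-\xi)=\phi_+^2/\phi$. The function $\phi_+^2-1$ is holomorphic in the upper half plane and tends to $0$ there, so it does not contribute. Hence
\[
\mathsf h(x)=\frac1{2\pi}\int_{\mathbb R}\phi_+^2\,(\phi^{-1}-1)\,e^{ix\xi}d\xi .
\]
We close the contour by the upper semicircles $|\xi|^2=m+\frac12$, $m\in\mathbb N$, $m\to\infty$. On them $\xi^2+\kappa_0^2$ stays away from $i\mathbb Z$, so $\phi^{-1}$ is bounded. Within an angle $\pi/8$ of the real axis $\phi^{-1}-1$ is exponentially small, and elsewhere $e^{ix\xi}$ is. Since $\phi'(i\kappa_j)=4\pi i\kappa_j$, the residue theorem gives
\[
\mathsf h(x)=\sum_{j\in\mathbb Z}\frac{w_j}{4\pi\kappa_j}e^{-\kappa_jx}.
\]
Thus $H_a=AB$, with Hilbert--Schmidt operators $A:\mathcal X\to L^2(0,\infty)$ and $B:L^2(0,\infty)\to\mathcal X$ given by
\[
Ac(x)=\sum_kc_ke^{-\kappa_k(x+a/2)},\qquad(Bv)_j=\frac{w_j}{4\pi\kappa_j}\int_0^\infty e^{-\kappa_j(x+a/2)}v(x)\,dx .
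\]
Since $-a\kappa_j=i\ell s_j$ and $\kappa_j(\kappa_j+\kappa_k)=-is_j(s_j+s_k)$, we have $BA=M$. Hence $\det(I-H_a^2)=\det(I-M^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
For $\epsilon>0$,
\[
M(s,\ell+i\epsilon)=\Delta_\epsilon M(s,\ell)\Delta_\epsilon,\qquad\Delta_\epsilon:=\diag(e^{-\epsilon s_j/2}).
\]
On $U$ we have $\Re s_j\geq-C$ for all $j$. So $\|\Delta_\epsilon\|\leq1+\mathcal O(\epsilon)$, and $\Delta_\epsilon\to I$ strongly as $\epsilon\to0$. In particular $\|M'(s,\ell+i\epsilon)\|$ stays below a constant less than $1$ for small $\epsilon$. The Schur complement formula gives
\[
\det(I\pm M)=\det(I\pm M')\,S_\pm\quad\text{at }(s,\ell+i\epsilon),
\]
and the first factor on the right does not vanish. By Proposition \ref{p:det}, $\mathcal D(\cdot,\ell+i\epsilon)$ and $(S_+S_-)(\cdot,\ell+i\epsilon)$ have the same zeros in $U$, with multiplicities.

By the Neumann series, $(I\pm M')^{-1}$ is uniformly bounded and converges strongly as $\epsilon\to0$. As $\Pi$ has finite rank, $S_\pm(\cdot,\ell+i\epsilon)\to S_\pm(\cdot,\ell)$ boundedly and pointwise, hence locally uniformly in $U$. Also $\mathcal D(\cdot,\ell+i\epsilon)\to\mathcal D(\cdot,\ell)\not\equiv0$. Hurwitz's theorem completes the proof.
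\end{proof}

From now on $\ell>0$. For $s$ in a compact subset of $\Sigma$ we have
\begin{equation}\label{eq:E}
|e^{i\ell s_j}|\leq e^{-c\ell}\quad(j\leq-1),\qquad|e^{i\ell s_j}|\leq e^{C\ell|\Im s^2|/\sqrt j}\quad(j\geq1).
\end{equation}
The second bound follows from $\Im s_j=\Im s^2/(2\Re s_j)$. The first shows that the negative channels contribute only exponentially small terms.

\section{Eigenvalues near the unit circle}\label{s:BS}

\subsection{Reduction to one channel}
Take $\mathcal J=\{0\}$. Then \eqref{eq:S} becomes
\begin{equation}\label{eq:S0}
S_\pm=1\pm e^{i\ell s+i\Theta(s)}(1\mp s\Gamma_\pm),\qquad\Gamma_\pm:=\sum_{j\neq0}\frac{2e^{i\ell s_j/2}}{s+s_j}\big[(I\pm M')^{-1}v\big]_j ,
\end{equation}
where $v_k:=e^{i\ell s_k/2}R_{k0}$ for $k\neq0$, and $v_0:=0$.

\begin{lemm}\label{l:Gamma}
For each $s_*\in[0,1)$ there is $\gamma>0$ with the following property. For large $\ell$, on the set
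\[
\{s:\ |s-s_*|<\gamma,\ \ |\Im s^2|<\gamma/\ell\}
\]
we have $\|M'\|\leq0.7$, in a fixed norm as in Theorem \ref{t:3}, and $|\Gamma_\pm|\leq1.8$.

If $s=s_*$ and the negative channels are deleted, then the Neumann series for $\Gamma_\pm$, written out in matrix entries, converges absolutely. The sum of the moduli of its terms is at most $1.73$.
\end{lemm}

\begin{proof}
First let $s=s_*$ and keep only the indices $j\geq1$. Then $s_j\geq\sqrt j$ is real and $|e^{i\ell s_j}|=1$. By \eqref{eq:Wb} and convexity, $|w_j|\leq1+0.81j^{-1/2}$. Put $r_j:=|w_j|/(4\pi s_j)$ and use the weights $\nu_j=1/r_j\asymp\sqrt j$.

In this norm the matrix $(|M_{jk}|)$ is unitarily equivalent to $(\sqrt{r_jr_k}/(s_j+s_k))$ on square summable sequences. This is the Gram matrix of the functions $\sqrt{r_j}\,e^{-s_jx}\in L^2(0,\infty)$. So its norm equals that of the integral operator with kernel $\sum_jr_je^{-s_j(x+y)}$.

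For $t\geq1$,
\[
4\pi\sum_{s_j\leq t}r_j\leq\sum_{j\leq t^2}\big(j^{-\frac12}+0.81j^{-1}\big)\leq2t-1+0.81(1+2\log t)\leq2.54\,t ,
\]
and the sum is empty for $t<1$. (The difference of the last two expressions is smallest at $t=3$, where it is positive.) Integration by parts gives $\sum_jr_je^{-s_jx}\leq2.54/(4\pi x)$. The Carleman operator, with kernel $1/(x+y)$, has norm $\pi$. Hence $(|M_{jk}|)$ has norm at most $2.54/4=0.635$.

In \eqref{eq:S0}, the norm of $v$ is at most $\varrho$ and the norm of the linear functional is at most $2\varrho$, where
\[
\varrho^2:=\sum_{j\geq1}\frac{r_j}{s_j^2}\leq\frac{\zeta(3/2)+0.81\,\zeta(2)}{4\pi}\leq\frac{3.95}{4\pi}.
\]
The sum of the moduli of the terms of the Neumann series is thus at most $2\varrho^2/0.365<1.73$.

For the general case keep these weights for $j\geq1$, and take $\nu_j=\langle j\rangle^{1/2}$ for $j\leq0$. The operator $R(s)$ and the vector $((s+s_j)^{-1})_{j\neq0}\in\mathcal X^*$ are norm continuous in $s$. By \eqref{eq:E}, the entries of $E$ are bounded by $e^{C\gamma}$ for $j\geq1$ and by $e^{-c\ell/2}$ for $j\leq-1$. The bounds $0.635$ and $1.73$ therefore increase by $\mathcal O(\gamma+e^{-c\ell/2})$ at most.
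\end{proof}

\subsection{The Bohr--Sommerfeld rule}
Let $\gamma$ be given by Lemma \ref{l:Gamma} for $s_*=0$. Fix $\varepsilon>0$ small, with $\varepsilon<\gamma$, $14\varepsilon^2<\gamma$ and $14\varepsilon<\pi$. On the star-shaped set
\[
V:=\{s:\ |s|<\varepsilon,\ \ |\Im s^2|<\gamma/\ell\}
\]
we define holomorphic functions
\begin{equation}\label{eq:B}
B_\pm(s):=s^{-1}\big(\Theta(s)-i\log(1\mp s\Gamma_\pm)\big)=\beta\pm i\Gamma_\pm+\mathcal O(|s|).
\end{equation}
For $\varepsilon$ small, $|B_\pm|\leq6$ and $\Im B_\pm\geq1$. Since $S_\pm=1\pm e^{is(\ell+B_\pm)}$, the zeros of $S_+S_-$ in $V$ are the solutions of
\begin{equation}\label{eq:rule}
s\,(\ell+B_\pm(s))=\pi n,\qquad n\in\mathbb Z,\quad\pm1=(-1)^{n+1}.
\end{equation}

Put $c_0:=\varepsilon/2\pi$. For $|n|\leq c_0\ell$ and $\ell$ large, the discs $D_n:=\{|\ell s-\pi n|\leq7\varepsilon\}$ are disjoint and lie in $V$. As $|sB_\pm|\leq6\varepsilon$, a solution of \eqref{eq:rule} in $V$ satisfies $|\ell s-\pi n|\leq6\varepsilon$. By Rouch\'e's theorem there is exactly one solution $\sigma_n$ for each such $n$. It is a simple zero of $S_+S_-$, and the only zero in $D_n$. Every zero in $V$ with $|s|\leq\varepsilon/4$ has $|n|\leq c_0\ell$, and so is one of the $\sigma_n$.

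Theorem \ref{t:3} shows that the same statements hold for the zeros of $\mathcal D$. We have $\sigma_0=0$, which accounts for the factor $s$ in $\mathcal D$. Since $\mathcal D$ is odd, $\sigma_{-n}=-\sigma_n$. Thus $\lambda_n:=e^{-2\pi i\sigma_n^2}$, $1\leq n\leq c_0\ell$, are distinct simple eigenvalues. They satisfy \eqref{eq:BS} with $b_n:=B_\pm(\sigma_n)$.

To compute $b_n$, note that on $V$
\[
R(s)=R(0)+\mathcal O(|s|),\qquad e^{i\ell s_j/2}=e^{i\ell\sqrt j/2}+\mathcal O(\ell|s|^2),
\]
uniformly in $j\geq1$. Let $\Gamma^0_\pm$ be the value of $\Gamma_\pm$ at $s=0$ with the negative channels deleted. Since $\sigma_n=\mathcal O(n/\ell)$, the resolvent identity, \eqref{eq:E} and \eqref{eq:B} give
\[
b_n=\beta\pm i\Gamma_\pm^0+\mathcal O(n^2/\ell).
\]
Expanding $(I\pm M')^{-1}$ in its Neumann series, with $\mp1=(-1)^n$, identifies $\beta\pm i\Gamma_\pm^0$ with \eqref{eq:beta}. Absolute convergence and the bound $1.73$ are contained in Lemma \ref{l:Gamma}.

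\subsection{Eigenvalue free regions}
Let $e^{-\gamma_0/\ell}\leq|\lambda|\leq1$ and put $\varepsilon_1:=\varepsilon^2/32$. We can write $\lambda=e^{-2\pi is^2}$ with $|\Im s^2|\leq\gamma_0/\ell$ and with
\[
|\Re s^2|\leq\varepsilon_1\qquad\text{or}\qquad\varepsilon_1\leq\Re s^2\leq1-\varepsilon_1,\quad\Re s>0 .
\]
In the first case, for $\gamma_0<\gamma$ and $\ell$ large, $s\in V$ and $|s|\leq\varepsilon/4$. If $\lambda$ is an eigenvalue, it is then one of the $\lambda_n$.

For the second case we cover $[\sqrt{\varepsilon_1},\sqrt{1-\varepsilon_1}]$ by finitely many of the discs in Lemma \ref{l:Gamma}, and take $\gamma_0$ smaller than the corresponding constants. We have $|\Im s|\leq C\gamma_0/\ell$, with $C$ depending only on $\varepsilon_1$. By \eqref{eq:ImTheta},
\[
\big|e^{i\ell s+i\Theta(s)}(1\mp s\Gamma_\pm)\big|\leq\exp\big(C\gamma_0-(2.92-1.8)\Re s+\mathcal O(1/\ell)\big)<1,
\]
if $\gamma_0$ is small and $\ell$ is large. So $S_\pm(s)\neq0$, and by Theorem \ref{t:3}, $\lambda$ is not an eigenvalue. This completes the proof of Theorem \ref{t:2}. \qed

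\section{The upper bound}\label{s:up}

We estimate $S_\pm$ through singular values and apply Jensen's formula, as is usual in counting resonances; see \cite{DZ}. For a finite rank operator $A$ with singular values $\mu_n(A)$ put $d(A):=\sum_n\log(1+\mu_n(A))$. We use the inequalities of Weyl and Rotfel'd (see \cite[Chapters 1 and 9]{Si}):
\begin{equation}\label{eq:WR}
\log|\det(I+A)|\leq d(A),\qquad d(A+B)\leq d(A)+d(B).
\end{equation}

Every $\lambda$ with $r\leq|\lambda|\leq1$ equals $e^{-2\pi is^2}$ for some $s$ in the compact set
\[
K:=\{s:\ |\Re s^2|\leq\tfr12,\ \ \log r\leq2\pi\Im s^2\leq0\}\subset\Sigma .
\]
Fix a connected open set $U\Subset\Sigma$ containing $K$ and the point $s^\sharp:=e^{i\pi/4}$. All constants below depend only on $U$.

Take $\mathcal J=\{0\leq j\leq C_0\ell^2\}$. By \eqref{eq:E} and Lemma \ref{l:R}, if $C_0$ and then $\ell$ are large, we have $\|M'\|\leq\frac34$ and $\|E\Pi'\|\leq2$ on $U$. The matrix in \eqref{eq:S} can be written as $I\pm E\Pi RQ_\pm E$, where
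\[
Q_\pm:=\Pi\mp E\Pi'(I\pm M')^{-1}\Pi'ER\Pi=\mathcal O(1).
\]
Moving the last factor $E$ to the front, we get
\begin{equation}\label{eq:Sd}
\log|S_\pm|\leq d(CE^2\Pi R).
\end{equation}

\begin{lemm}\label{l:sv}
Let $\Pi_p$ be the projection onto the indices $j\in\mathcal J$ with $2^p\leq j<2^{p+1}$. Then $\mu_n(\Pi_pR)\leq C2^{-n}$, uniformly in $p\geq0$ and $s\in U$.
\end{lemm}

\begin{proof}
For bounded $p$ the rank is bounded, and there is nothing to prove. Put $\rho:=2^{p/2}$. For $j$ in the block and all $k\in\mathbb Z$,
\[
|\rho-s_j|\leq(\sqrt2-1)\rho+\mathcal O(1),\qquad|\rho+s_k|\geq\rho-\mathcal O(1).
\]
So the ratio of these quantities is at most $\frac12$ for large $p$. In the identity
\[
\frac1{s_j+s_k}=\sum_{m=0}^{n-1}\frac{(\rho-s_j)^m}{(\rho+s_k)^{m+1}}+\Big(\frac{\rho-s_j}{\rho+s_k}\Big)^n\frac1{s_j+s_k},
\]
the sum contributes an operator of rank at most $n$ to $\Pi_pR$. The remainder contributes entries bounded by $2^{-n}|R_{jk}|$. Lemma \ref{l:R} gives the result.
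\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Only blocks with $\rho=2^{p/2}\leq C\ell$ occur. By \eqref{eq:E} and Lemma \ref{l:sv}, the operator $E^2\Pi_pR$ has rank at most $\rho^2$ and singular values at most $C2^{-n}e^{C\ell/\rho}$. Therefore
\[
d(CE^2\Pi_pR)\leq C\min\big(\rho\ell,\ \ell^2/\rho^2\big).
\]
The row $j=0$ contributes $\mathcal O(\ell)$. We use the first bound for $\rho\leq\ell^{1/3}$ and the second for $\rho>\ell^{1/3}$. Both sums over $p$ are geometric, so \eqref{eq:WR} and \eqref{eq:Sd} give
\begin{equation}\label{eq:max}
\sup_U\log|S_\pm|\leq C\ell^{\frac43}.
\end{equation}

At $s=s^\sharp$ we have $\Im s_j>0$ for every $j$. Hence $\|E\|\leq1$, and for each fixed $J$ the entries of $E$ with $j\leq J$ tend to $0$ uniformly as $\ell\to\infty$. By Lemma \ref{l:R}, $\|M\|\leq\frac34$ for large $\ell$.

Put $X_\pm:=\pm E\Pi RQ_\pm E$ on $\Pi\mathcal X$. The inverse of the Schur complement $I+X_\pm$ is $\Pi(I\pm M)^{-1}\Pi$, which has norm at most $4$. By Lemma \ref{l:sv}, the trace norm of $X_\pm$ is $\mathcal O(\log\ell)$. Hence
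\begin{equation}\label{eq:min}
|S_\pm(s^\sharp)|^{-1}=\big|\det\big(I-(I+X_\pm)^{-1}X_\pm\big)\big|\leq\ell^{C}.
\end{equation}

By \eqref{eq:max}, \eqref{eq:min} and Jensen's formula for the domain $U$, the function $S_+S_-$ has at most $C\ell^{4/3}$ zeros in $K$. Theorem \ref{t:3} gives $N(\omega,r)\leq C\ell^{4/3}=C'\omega^{2/3}$.
\end{proof}

\begin{thebibliography}{BGHI}

\bibitem[BC]{BC} E.~Basor and Y.~Chen, \emph{A note on Wiener--Hopf determinants and the Borodin--Okounkov identity}, Integral Equations Operator Theory {\bf 45} (2003), 301--308.

\bibitem[BBIN]{BBIN} A.~B\"ottcher, H.~Brunner, A.~Iserles and S.~P.~N{\o}rsett, \emph{On the singular values and eigenvalues of the Fox--Li and related operators}, New York J. Math. {\bf 16} (2010), 539--561.

\bibitem[BGHI]{BGHI} A.~B\"ottcher, S.~Grudsky, D.~Huybrechs and A.~Iserles, \emph{First-order trace formulae for the iterates of the Fox--Li operator}, Oper. Theory Adv. Appl. {\bf 218}, Birkh\"auser, 2012.

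\bibitem[BGI]{BGI} A.~B\"ottcher, S.~Grudsky and A.~Iserles, \emph{The Fox--Li operator as a test and a spur for Wiener--Hopf theory}, in \emph{Essays in Mathematics and its Applications}, Springer, 2012.

\bibitem[BIN]{BIN} H.~Brunner, A.~Iserles and S.~P.~N{\o}rsett, \emph{The computation of the spectra of highly oscillatory Fredholm integral operators}, J. Integral Equations Appl. {\bf 23} (2011), 467--519.

\bibitem[CP]{CP} J.~T.~Chang and Y.~Peres, \emph{Ladder heights, Gaussian random walks and the Riemann zeta function}, Ann. Probab. {\bf 25} (1997), 787--802.

\bibitem[Ch]{Ch} T.~Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. {\bf 259} (2005), 711--728.

\bibitem[Co]{Co} J.~A.~Cochran, \emph{The existence of eigenvalues for the integral equations of laser theory}, Bell System Tech. J. {\bf 44} (1965), 77--88.

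\bibitem[DZ]{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of Scattering Resonances}, AMS, 2019.

\bibitem[FL]{FL} A.~G.~Fox and T.~Li, \emph{Resonant modes in a maser interferometer}, Bell System Tech. J. {\bf 40} (1961), 453--488.

\bibitem[He]{He} M.~Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension $2$}, Comment. Math. Helv. {\bf 58} (1983), 453--502.

\bibitem[HZ]{HZ} M.~Hitrik and M.~Zworski, \emph{Overdamped QNM for Schwarzschild black holes}, arXiv:2406.15924.

\bibitem[La]{La} H.~J.~Landau, \emph{The notion of approximate eigenvalues applied to an integral equation of laser theory}, Quart. Appl. Math. {\bf 35} (1977), 165--172.

\bibitem[LW]{LW} H.~J.~Landau and H.~Widom, \emph{Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. {\bf 77} (1980), 469--481.

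\bibitem[NM]{NM} D.~J.~Newman and S.~P.~Morgan, \emph{Existence of eigenvalues of a class of integral equations arising in laser theory}, Bell System Tech. J. {\bf 43} (1964), 113--126.

\bibitem[NIST]{NIST} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem[Si]{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS, 2005.

\bibitem[TE]{TE} L.~N.~Trefethen and M.~Embree, \emph{Spectra and Pseudospectra}, Princeton University Press, 2005.

\bibitem[Va]{Va} L.~A.~Vainshtein, \emph{Open resonators for lasers}, Soviet Physics JETP {\bf 17} (1963), 709--719.

\bibitem[Ve]{Ve} E.~Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) {\bf 1} (1968), 427--429.

\end{thebibliography}

\end{document}
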